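\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Hs}{\mathbf{H}^3}
\newcommand{\Zn}{\mathbf{Z}_n}
\newcommand{\Ch}{\widehat{\mathbf{C}}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{\bf Dominant cosmology from a discrete Gauss law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We exhibit low-temperature states of holographic CFTs, prepared by an ordinary Euclidean path integral, whose bulk saddle of least action contains a closed big bang-big crunch universe. The bulk theory is AdS$_3$ gravity with one species of heavy particle, carrying unit charge under a $\Zn$ gauge field. The states are those of Antonini, Sasieta and Swingle, with a shell made of $n$ such particles. We prove that the cosmological saddle has strictly smaller action than every other real, oriented solution with the same boundary, with no restriction on topology or symmetry. The universe can be made arbitrarily large. The result extends to any number $J$ of replicas. Below a temperature that does not depend on $J$, the saddles of least action are exactly the $J!$ Wick contractions, and any other saddle pays an action of order the central charge for each replica that it leaves uncontracted.
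\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:1}

A closed universe has no boundary on which to place a holographic dual, so any description of it within AdS/CFT \cite{Maldacena} must be indirect. The Euclidean path integral suggests one. Wormholes with two asymptotic boundaries continue to big bang-big crunch cosmologies \cite{MM}, and one can look for CFT states whose norm is computed by a geometry of this kind. For the cosmology to describe the state, it is not enough that the geometry solves the field equations. It must also have less action than the other solutions with the same boundary.

Antonini, Sasieta and Swingle (AS$^2$) proposed such a state in ref.~\cite{AS2}. A heavy shell operator is inserted between two long Euclidean evolutions, and the resulting saddle contains a closed universe entangled with two AdS regions. Their island formula and their analysis of the encoding map come from replica saddles in which the shells are Wick contracted. They compared the cosmological saddle with three spherically symmetric competitors containing black holes. They also noted that the particles of a shell could contract among themselves, and suggested suppressing this with an approximate global charge or with distinct flavors, but did not evaluate these competitors. The subsequent debate about closed universes in AdS/CFT \cite{AR,EG,Fine,Gesteau,KW} takes dominance as its starting point.

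In three dimensions the competitors can be constructed, and so far the evidence has gone against the cosmology. Belin and de Boer \cite{BdB} replaced the shell by topology and found that the baby universe is subdominant. They proposed that self-contracted solutions generically exist and dominate at low temperature. Van Raamsdonk and Vilar L\'opez \cite{VV} resolved the shell into conical defects, argued that the AS$^2$ saddle usually loses to such solutions, and asked whether any state in their larger family is dominated by a cosmology. The known positive results concern different settings: a mixed state that is not prepared by a path integral \cite{BdB}, universes filled with black holes and carrying entanglement of order the central charge \cite{SV}, and the SYK model \cite{SSV}. We know of no case in which a saddle of AS$^2$ type has been compared with all of its competitors.

In this paper we carry out that comparison, in a model where the cosmology wins. We turn the charge suggested in ref.~\cite{AS2} into a discrete gauge charge, chosen so that the whole shell is neutral while no proper part of it is. The Gauss law then becomes a topological constraint on the bulk, strong enough to bound the action of every solution.

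The price is a restricted setting. We work in three dimensions, with cone angles $2\pi/k$ for integer $k$, and we compare classical actions of real, oriented solutions. Throughout, ``dominant'' means ``of least action'' within this class.

\subsection{Overview and summary of results}

\subsection*{Charged cosmological states}

Fix integers $n\geq5$, $k\geq2$ and $p\geq1$. The bulk contains Einstein gravity with central charge $c=3/2G$ (we set $\ell=1$), a $\Zn$ gauge field, and a particle of unit charge and cone angle $2\pi/k$, dual to a primary $\Op$. We insert $\Op$ at $n$ points of a sphere with $p$ holes and evolve the $j$-th boundary circle for a Euclidean time $\beta_j/2$. This prepares a pure state of $p$ CFTs. The only condition on the $n$ points is that no M\"obius map other than the identity permutes them. For $p=2$ and points on a ring, the state is the AS$^2$ state of a discrete shell.

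The norm of the state has a saddle $M_0$, of the type built in refs.~\cite{AS2,VV}. Its time-symmetric slice consists of $p$ hyperbolic planes and a closed universe of area
\be\label{eq:area}
\text{Area}(\Sigma_{\mathsf c})=2\pi\left[n\left(1-\frac1k\right)-2\right].
\ee

\subsection*{Dominance}

Our first main result is that there are constants $\beta_*$ and $\delta>0$, independent of $c$, such that for all $\beta_j\geq\beta_*$
\be\label{eq:main1}
I[M]\geq I[M_0]+2c\,\delta\qquad\text{for every saddle }M\neq M_0\;.
\ee
The competitor $M$ can have any topology. Its worldlines can be knotted, linked or permuted, and they can include closed loops.

\subsection*{Replicas}

R\'enyi entropies and moments of the norm involve $J$ kets and $J$ bras. Each pairing $\sigma\in\text{Sym}(J)$ of kets with bras gives a Wick saddle $M_\sigma$. Our second main result is that, with the same $\beta_*$ and $\delta$ for every $J$,
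\be\label{eq:main2}
I[M_\sigma]=J\,I[M_0]\;,\qquad I[M]\geq J\,I[M_0]+c\,\delta\,b(M)\quad\text{for every saddle }M\;.
\ee
Here $b(M)$, defined in Sec.~\ref{sec:5.1}, is the number of kets and bras that $M$ leaves uncontracted. It is even, and it vanishes only for the Wick saddles, so \eqref{eq:main1} is the case $J=1$. The $J!$ terms used in ref.~\cite{AS2} to obtain the island formula are therefore precisely the dominant ones.

\subsection*{Method}

We first show that a long Euclidean tube either costs an action proportional to its length, or can be cut with an exponentially small error. The Gauss law makes the boundary spheres left after cutting incompressible. We then show that each such sphere costs a fixed amount of action, unless it bounds the wormhole that continues to the cosmology.

Several ingredients are due to others. The wormholes with conical defects were constructed in refs.~\cite{CCHM,MMV}. Positivity of the renormalized volume for incompressible boundary is a theorem of Bridgeman, Brock and Bromberg \cite{BBB}, whose argument we adapt in Sec.~\ref{sec:4.2}. The behavior of the renormalized volume when a compressible curve is pinched was studied in refs.~\cite{SW,Giovannini}. What we add is the use of the Gauss law, an action gap that is extensive and uniform over topologies, and a cutting estimate with the same uniformity.

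\subsection*{Organization of the paper}

Sec.~\ref{sec:2} defines the states, the saddles and the action. Sec.~\ref{sec:3} treats long tubes and Sec.~\ref{sec:4} establishes the gap. In Sec.~\ref{sec:5} we combine them to prove \eqref{eq:main2}, and show that the gauge field cannot be dropped. Sec.~\ref{sec:6} contains a discussion. The results that we import are stated in Appendix~\ref{app:A} and are referred to as (A1)--(A5).

\section{Cosmological states}
\label{sec:2}

The particle has mass $(1-1/k)/4G$, and $\Op$ has dimension $\frac{c}{12}(1-1/k^2)$. Any other bulk field is assumed to be a neutral probe, which does not affect the action at order $c$.

Let $\Sigma$ be the Riemann sphere with orbifold points of order $k$ at the $n$ insertions. Its Euler characteristic $\chi(\Sigma)=2-n(1-1/k)$ is negative. We assume that its only conformal automorphism is the identity, which is true for generic positions when $n\geq5$.

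Choose $p$ disjoint closed disks $|\zeta_j|\leq1$ avoiding the insertions, where each $\zeta_j$ is a M\"obius coordinate. Fix a conformal metric on $\Sigma$, smooth in orbifold charts, which takes the same rotationally symmetric form on every disk and equals $|\dd\zeta_j/\zeta_j|^2$ near $|\zeta_j|=1$. We call these disks \emph{caps}, and denote their complement by $Y$. The path integral on $Y$ prepares a vector $|Y\rangle$, and the state of interest is
\be\label{eq:state}
|\Psi\rangle=e^{-\frac12\sum_j\beta_jH_j}|Y\rangle\;.
\ee
For $p=2$, $Y$ is a cylinder and \eqref{eq:state} is a partially entangled thermal state.

\subsection{Boundary conditions and saddles}
\label{sec:2.1}

A copy of $Y$ will be called a \emph{ket}, a copy of its mirror image with $\Op^\dagger$ insertions a \emph{bra}, and either of them a \emph{piece}. A \emph{tube} is a flat cylinder of circumference $2\pi$.

A replica boundary has $J$ kets and $J$ bras and is specified by $\pi_1,\dots,\pi_p\in\text{Sym}(J)$. The $j$-th circle of ket $a$ is joined to the $j$-th circle of bra $\pi_j(a)$ by an untwisted tube of length $\beta_j$. For $p=2$ this includes $\Tr\hat\rho_{\mathsf L}^J$ and $(\Tr\hat\rho_{\mathsf L})^J$, where $\hat\rho_{\mathsf L}$ is the unnormalized reduced state. In intermediate steps we also allow other tube lengths, and we allow circles to be closed by caps. A piece with all of its circles capped is a copy of $\Sigma$ or $\overline\Sigma$, and will be called a \emph{sphere}. We write $X$ for any of these boundaries and $g$ for its metric.

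A classical solution is hyperbolic away from the worldlines, which are oriented by the flow of charge. No interaction vertex can occur. Indeed, a vertex with $a$ incoming and $a'$ outgoing lines requires $a\equiv a'$ mod $n$. Its link is a positively curved sphere with $a+a'$ cone points, so Gauss-Bonnet gives $(a+a')(1-1/k)<2$ and hence $a+a'\leq3$. Since $n\geq5$, this leaves $a=a'=1$, an ordinary point of a worldline.

The gauge field is fixed on the boundary, so it is summed over $H^1(M,\partial M;\Zn)\cong H_2(M;\Zn)$. The Wilson lines on the worldlines $\mathcal W$ give the factor $\sum_{F}e^{2\pi i\,F\cdot\mathcal W/n}$, where $F\cdot\mathcal W$ is the intersection number. It vanishes unless
\be\label{eq:gauss}
F\cdot\mathcal W\equiv0\ \text{ mod }n\qquad\text{for every closed oriented surface }F\subset M\;.
\ee

Accordingly, a \emph{saddle} for $X$ is an oriented hyperbolic 3-orbifold $M$ such that:
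\begin{itemize}
\item Each component is a convex cocompact quotient $\Hs/\Gamma$ with non-empty conformal boundary, and the total boundary is conformally identified with $X$.
\item The singular set $\mathcal W$ is a disjoint union of oriented loops and arcs of order $k$. Every arc runs from a ket to a bra.
\item The Gauss law \eqref{eq:gauss} holds.
\end{itemize}
Two saddles are the same if they are related by an isometry that is the identity on $X$. By (A1), a saddle deforms to a unique saddle of the same topology when the conformal structure of $X$ is changed.

From now on, all constants, including those implicit in $O(\cdot)$, depend only on $\Sigma$, its caps and its metric. They never depend on $J$, the $\pi_j$, the $\beta_j$ or the saddle. The value of $C$ can change from line to line.

\subsection{On-shell action}

The curvature concentrated on a worldline cancels its mass term on shell. Up to terms that depend only on the boundary data, the action is
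\be\label{eq:W}
I[M]=\frac{c}{6\pi}\,W(M,g)\;,\qquad W(M,g)=\text{Vol}(M_\rho)-\frac14\int_{\partial M_\rho}H+\pi\rho\,\chi(X)\;.
\ee
Here $M_\rho$ is bounded by the Epstein surface of $e^{2\rho}g$, which is the Fefferman-Graham cutoff surface, and $H$ is the sum of the principal curvatures. The result is independent of $\rho$ for large $\rho$ \cite{KS}. When $g$ is hyperbolic, $W$ is the renormalized volume $V_R(M)$.

Let $\Omega\subset\Ch$ be the domain of discontinuity of $\Gamma$, and let $f$ be a local inverse of the covering $\Omega\to X$. If $g=e^{2\omega}|\dd w|^2$, the holomorphic part of the stress tensor is proportional to
\be
\Theta=\left(\{f,w\}-2\,\partial_w^2\omega+2(\partial_w\omega)^2\right)\dd w^2\;,
\ee
where $\{f,w\}$ is the Schwarzian derivative. Along any path of boundary metrics, with the saddle deformed accordingly, one has \cite{dHSS,KS}
\be\label{eq:var}
\dot W=\frac14\int_X\Big\langle\re\Theta-\frac12K g,\ \dot g\Big\rangle\,\dd A\;,
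\ee
where $K$ is the Gauss curvature. Since $\re\Theta$ is traceless, the change of $W$ under a Weyl transformation does not depend on the saddle. For hyperbolic $g$, $\Theta$ is a holomorphic quadratic differential, which we call $\phi$. For a Beltrami differential $\mu$, eq.~\eqref{eq:var} then becomes
\be\label{eq:varVR}
\dd V_R(\mu)=\re\int_X\phi\,\mu\;.
\ee

We will often use the fact that the stress tensor is bounded by the local boundary geometry alone. Say that a family of metrics has \emph{bounded geometry} if every point is the center of a conformal chart $|w|<1$ in which $\omega$ is bounded in $C^2$ by a fixed constant. Near an orbifold point, the chart is taken in the local uniformizing disk. Such a chart lifts injectively to $\Omega$ in any saddle, so $|\{f,w\}|\leq6$ at its center by (A2). Within a family of bounded geometry, therefore,
\be\label{eq:lip}
|\Theta|\leq C\;,\qquad|\dot W|\leq C\int_X|\dot g|\,\dd A\;,
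\ee
for every saddle.

\subsection{Semiclassical state}
\label{sec:2.3}

The building block is the Fuchsian wormhole \cite{MM,CCHM,MMV}
\be\label{eq:fuchsian}
\dd s^2=\dd\tau^2+\cosh^2\!\tau\;\dd\Sigma^2\;,
\ee
where $\dd\Sigma^2$ is the hyperbolic metric of $\Sigma$. It has $\phi=0$, and \eqref{eq:W} gives $V_R=0$. We call a component of a saddle a \emph{wormhole} if its boundary consists of a ket sphere and a bra sphere, and it is homeomorphic to $\Sigma\times[-1,1]$ by a map that is the identity on both. By (A1), it is then isometric to \eqref{eq:fuchsian}.

To build $M_0$ we follow ref.~\cite{VV}. Inside each cap of $\Sigma$, pick a small disk that is round in the hyperbolic metric. Remove the half-spaces bounded by these disks at both ends of \eqref{eq:fuchsian}, and glue each exposed plane to its image under $\tau\to-\tau$. Then deform the conformal boundary, symmetrically, to the boundary that computes $\langle\Psi|\Psi\rangle$. By (A1) the reflection remains an isometry, with a fixed set of the same topology. The fixed set is totally geodesic, and consists of $p$ planes and a sphere $\Sigma_{\mathsf c}$ with $n$ cone points. Gauss-Bonnet gives \eqref{eq:area}. The planes are initial data for $p$ AdS regions, while $\Sigma_{\mathsf c}$ evolves into the closed cosmology
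\be
\dd s^2=-\dd t^2+\cos^2\!t\;\dd\Sigma_{\mathsf c}^2\;.
\ee

For the Wick saddles, cut $M_0$ along the $p$ planes and take $J$ copies. Assign ket $a$ and bra $\sigma(a)$ to copy $a$, and reglue the planes as dictated by the $\pi_j$. The result $M_\sigma$ consists topologically of $J$ wormholes joined by solid tubes. Its second homology is generated by the copies of $\Sigma_{\mathsf c}$. Each of these is crossed by $n$ worldlines in the same direction, so the Wilson line factor is nonzero and $M_\sigma$ is a saddle. It is a $J$-fold cover of $M_0$, which proves the equality in \eqref{eq:main2}.

\section{Long tubes}
\label{sec:3}

Consider a tube of length $\beta$ in the boundary of an arbitrary saddle. We use the coordinate $u=\tau+i\theta$, with $|\tau|<\beta/2$. We call the tube \emph{empty} if its $\theta$-circle is trivial in $\Gamma$, and \emph{excited} otherwise. This property is topological, so it survives deformations.

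\subsection{Energy in a tube}

Stretch the tube by $\dot g=2\lambda(\tau)\dd\tau^2$, with $\int\lambda\,\dd\tau=1$. Eq.~\eqref{eq:var} gives
\be\label{eq:energy}
\frac{\partial W}{\partial\beta}=\frac12\int_0^{2\pi}\re\{f,u\}\,\dd\theta\;.
\ee
The integral is independent of $\tau$ by Cauchy's theorem, and we evaluate it at $\tau=0$.

If the tube is empty, $f$ is single-valued and injective on it. After a M\"obius transformation, its image separates $0$ from $\infty$ and
\be
v\equiv\log f=u+\epsilon(u)\;,
\ee
where $\epsilon$ is periodic with zero mean. The map $v$ is injective into $\mathbf C/2\pi i\mathbf Z$. By Koebe's theorem (A2), the image of the unit disk around $u$ contains a disk of radius $|v'(u)|/4$, and injectivity forces this radius to be at most $\pi$. Hence $|\epsilon'|\leq4\pi+1$ for $|\tau|\leq\beta/2-1$. Evaluating the Fourier integral at whichever end of this range is favorable, the coefficient of $e^{mu}$ in $\epsilon'$ is at most $(4\pi+1)e^{-|m|(\beta/2-1)}$. There is no $m=0$ term. For $\beta\geq10$ it follows that
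\be\label{eq:eps}
\epsilon=O(e^{-\beta/2})\quad\text{on }|\tau|\leq3\;,
\ee
and likewise for each derivative of $\epsilon$. Since $\{f,u\}=\{v,u\}-\frac12v'^2$, we obtain
\be\label{eq:empty}
\frac{\partial W}{\partial\beta}=-\frac\pi2+O(e^{-\beta/2})\qquad\text{(empty tube)}\;.
\ee
This corresponds to the vacuum energy $-c/12$.

If the circle has finite order $r\geq2$ in $\Gamma$, then $r$ divides $k$, and $f$ is injective on the $r$-fold cover of the tube. The same argument in the coordinate $u/r$ gives $\partial W/\partial\beta=-\pi/2r^2+O(e^{-\beta/2r})$. If the circle has infinite order, $f$ is injective on the strip covering the tube. The strip contains a disk of radius $\beta/2$ around each point with $\tau=0$, so there $|\{f,u\}|\leq24/\beta^2$ by (A2). In both cases there is a constant $\beta_0$ such that
\be\label{eq:excited}
\frac{\partial W}{\partial\beta}\geq-\frac\pi4\quad\text{for }\beta\geq\beta_0\qquad\text{(excited tube)}\;.
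\ee

Finally, consider a flat cylinder that ends on a cap. Then $f$ extends to a disk with coordinate $\zeta=e^u$, and $\{f,u\}=\zeta^2\{f,\zeta\}-\frac12$. In this case \eqref{eq:energy} equals $-\pi/2$ exactly.

\subsection{Cutting an empty tube}
\label{sec:3.2}

We introduce two constants. Let $w_*$ be the value of $W$ for $\Hs$, with the boundary metric formed by gluing two caps. Let $w_\Sigma$ be the amount by which $W$ decreases when $g$ is replaced by the hyperbolic metric on one boundary sphere. This is a Weyl transformation, so $w_\Sigma$ does not depend on the saddle. Define the subtracted volume
\be\label{eq:A}
\A(M)=W(M,g)+\sum_{\text{tubes }e}\Big(\frac{\pi\beta_e}2+w_*\Big)-w_\Sigma\times(\text{number of pieces})\;.
\ee
It is additive over components. It equals $V_R$ when the boundary consists of spheres, so it vanishes for a wormhole. For saddles with the same boundary, differences of $\A$ equal differences of $W$.

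Take an empty tube with $\beta\geq\beta_0$. We now construct a saddle $M'$ for the boundary in which this tube is replaced by two caps.

We first make the middle of the tube exactly standard. Let $\kappa(\tau)$ be a fixed smooth function, equal to $1$ for $|\tau|\leq1$ and to $0$ for $|\tau|\geq2$. Replace the metric by $|1+\epsilon'|^{2\kappa}|\dd u|^2$, and use $u+\kappa\epsilon$ as the new coordinate on the tube. By \eqref{eq:eps} this is a valid coordinate, after increasing $\beta_0$ if necessary. In this coordinate the new metric differs from the flat one only in a band of fixed length, by $O(e^{-\beta/2})$ together with its derivatives. Near the middle circle, the coordinate is $v$ and the metric is $|\dd v|^2$. By \eqref{eq:lip}, $W$ has changed by $O(e^{-\beta/2})$.

The circle $\re v=0$ lifts to the round circle $|f|=1$. The lifts of the tube to $\Omega$ are disjoint and have trivial stabilizers. The images of this circle under different elements of $\Gamma$ are therefore disjoint, and so are the planes that they bound in $\Hs$. These planes project to one embedded, totally geodesic disk in $M$, which avoids the worldlines. Cut along this disk and attach a half-space to each side. On the boundaries of the half-spaces put the cap metric, with $\zeta=e^{\pm v}$.

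The result is complete and conformally compact, hence convex cocompact. The cutoff surface is determined locally by $g$ and $f$. Near the cut it is symmetric under reflection in the plane, so it meets the plane exactly above the circle $\re v=0$. The two half-spaces together form $\Hs$, and $\chi$ has increased by $2$. Each term in \eqref{eq:W} is therefore additive, and $W$ increases by exactly $w_*$.

Next, interpolate linearly from the perturbed metric back to the flat metric on the two half-tubes. By \eqref{eq:lip} this changes $W$ by $O(e^{-\beta/2})$. Finally, shrink the half-tubes to zero length. They now end on caps, so $W$ increases by exactly $\pi\beta/2$. This defines $M'$. Its worldlines are those of $M$. It obeys \eqref{eq:gauss}, because any closed surface in it can be pushed off the added half-spaces and viewed as a surface in $M$.

The geodesic disks of different empty tubes are disjoint, so any set $T$ of empty tubes can be cut at once. Comparing with \eqref{eq:A}, we arrive at
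\be\label{eq:cut}
\big|\A(M')-\A(M)\big|\leq C\sum_{e\in T}e^{-\beta_e/2}\;.
\ee
Topologically, $M$ is recovered from $M'$ by attaching a solid tube to each pair of new caps. In particular, a tube that is excited in $M$ is still excited in $M'$.

\section{Action gap}
\label{sec:4}

Let $N$ be a saddle with no wormhole component. Suppose that its boundary contains $b_0$ spheres and $h$ tubes, each of length $\beta_0$. In this section we show that
\be\label{eq:gap}
\A(N)\geq\delta_0\,b_0-C\,h\;,
\ee
for a constant $\delta_0>0$.

We begin by making the boundary hyperbolic. Let $X'$ be the union of the boundary components that are not spheres. It contains at most $2h$ pieces. Each of its components contains a ket and a bra, and so has at least $2n$ cone points. Cutting $X'$ at the middles of its tubes leaves blocks of finitely many types, all with negative Euler characteristic. For each type, fix a hyperbolic metric with geodesic boundary circles of length $2\pi$, arranged to equal $\dd\tau^2+\cosh^2\!\tau\,\dd\theta^2$ near them. These metrics glue to a hyperbolic metric on $X'$, and the linear interpolation from $g$ to it has bounded geometry. Deform $N$ along this path to an orbifold $\tilde N$. By \eqref{eq:lip} and \eqref{eq:A},
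\be\label{eq:AtoVR}
\A(N)\geq V_R(\tilde N)-Ch\;.
\ee

By \eqref{eq:lip}, $\|\phi\|_\infty\leq C$ on $X'$, whatever the conformal structures on the spheres. By (A5), the total bending length of the convex core facing $X'$ is then at most $2C_1h$, for a constant $C_1$. Using (A5) again,
\be\label{eq:U}
U\equiv V_R(\tilde N)+C_1h\ \geq\ V_C(\tilde N)-\frac12\sum_sL_s\ \geq\ V_C(\tilde N)-C_2\sum_s\|\phi_s\|_\infty\;.
\ee
Here $V_C$ is the volume of the convex core, $s$ runs over the spheres, $L_s$ is the bending length facing $s$, and $C_2=2\pi|\chi(\Sigma)|$. It remains to show that $U\geq\delta_0b_0$.

\subsection{Incompressibility}

This is the only step that uses the gauge field. Suppose that the orbifold fundamental group of a sphere $s$ does not inject into $\Gamma$. By the loop theorem (A4), some simple closed curve on $s$ bounds a bulk disk that meets the worldlines at most once. The curve encloses $m$ insertions, with $2\leq m\leq n-2$.

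Join this disk to the region of $s$ enclosed by the curve, and push the union slightly into the bulk. We obtain a closed oriented surface $F$. All insertions on $s$ have the same charge, so
\be
|F\cdot\mathcal W|\in\{m-1,\,m,\,m+1\}\subset\{1,\dots,n-1\}\;.
\ee
This contradicts \eqref{eq:gauss}. Every sphere is therefore incompressible. Equivalently, each component $\Omega_s$ of $\Omega$ above $s$ is simply connected, and by (A2)
\be\label{eq:nehari}
\|\phi_s\|_\infty\leq\frac32\;.
\ee

\subsection{Positivity}
\label{sec:4.2}

Let the conformal structures of the spheres vary, keeping $X'$ fixed. Eqs.~\eqref{eq:U} and \eqref{eq:nehari} continue to hold, so $U$ is bounded below. Following ref.~\cite{BBB}, consider the flow generated by $\mu_s=-\bar\phi_s/\varrho_s$, where $\varrho_s|\dd w|^2$ is the hyperbolic metric. By \eqref{eq:nehari} its speed in the complete Teichm\"uller metric is bounded, so it exists for all time. By \eqref{eq:varVR},
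\be
\dot U=-\sum_s\|\phi_s\|_2^2\;.
\ee
Hence $\|\phi_s\|_2\to0$ for all $s$ along some sequence of times, and then $L_s\to0$ by (A5). Since $U$ decreases and $V_C\geq0$, the first inequality in \eqref{eq:U} implies
\be\label{eq:pos}
U\geq0\qquad\text{for all conformal structures on the spheres}\;.
\ee

We now return the spheres to $\Sigma$ and $\overline\Sigma$. For a small $\eta>0$ to be fixed below, let $b_+$ be the number of spheres with $\|\phi_s\|_\infty\geq\eta$, and let $b_-=b_0-b_+$. We bound these two numbers separately.

\subsection{Spheres with large stress tensor}

Deform each of the $b_+$ spheres by the Beltrami differential $t\mu_s$, where $t$ is complex, $|t|\leq\frac12$, and $\mu_s=\bar\phi_s/(\varrho_s\|\phi_s\|_\infty)$. Call the result $U(t)$. For comparison, apply each deformation $t\mu_s$ to one end of a separate copy of \eqref{eq:fuchsian}, and let $U_0(t)$ be the sum of these $b_+$ renormalized volumes. Both $V_R$ and its differential vanish at the Fuchsian point, and the $\mu_s$ lie in a fixed compact set. Therefore
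\be\label{eq:U0}
|U_0(t)|\leq C_3\,b_+|t|^2\;.
\ee

The difference $U-U_0$ is harmonic in $t$. This is a form of the known fact that $V_R$ is a K\"ahler potential for the Weil-Petersson metric \cite{TT,KS}, and it can be seen directly. Let $f_t(z)$ and $w_t(z)$ be the local maps from $s$ to the domains of discontinuity of the two deformed geometries. They solve the same Beltrami equation and depend holomorphically on $t$. The difference of the two differentials $\phi$ is $\{f_t,w_t\}\dd w_t^2$. Writing \eqref{eq:varVR} in the undeformed coordinate $z=x+iy$ gives
\be
\dd(U-U_0)=\re\Big[\dd t\sum_s\int_s\{f_t,w_t\}\,(\partial_zw_t)^2\,\mu_s\,\dd x\,\dd y\Big]\;,
\ee
and the coefficient of $\dd t$ is holomorphic.

By \eqref{eq:pos} and \eqref{eq:U0}, the harmonic function $U-U_0+C_3b_+t_0^2$ is non-negative on any disk $|t|\leq t_0\leq\frac12$. Harnack's inequality bounds its gradient at the center:
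\be
|\nabla U(0)|\leq\frac2{t_0}\left(U(0)+C_3\,b_+t_0^2\right).
\ee
On the other hand, $|\nabla U(0)|=\sum_s\|\phi_s\|_2^2/\|\phi_s\|_\infty\geq\alpha\eta\,b_+$ for a constant $\alpha>0$, because the holomorphic quadratic differentials on $\Sigma$ form a finite-dimensional space. Taking $t_0=\alpha\eta/4C_3$, which is allowed for small $\eta$, we find
\be\label{eq:bplus}
U\geq\frac{\alpha^2\eta^2}{16\,C_3}\,b_+\;.
\ee

\subsection{Spheres with small stress tensor}

We now show that there are constants $\eta_0,v_0>0$ such that, for every $\eta\leq\eta_0$,
\be\label{eq:bminus}
V_C(\tilde N)\geq v_0\,b_-\;.
\ee

Consider a ket sphere $s$ with $\|\phi_s\|_\infty<\eta_0$; bras are treated by reflection. Write $\Sigma=\D/\Gamma_\Sigma$, with $\D$ the unit disk, and let $\D^*$ be its exterior. By the Ahlfors-Weill theorem (A2), the Riemann map $\D\to\Omega_s$ extends to a quasiconformal map $\Phi$ of $\Ch$ with Beltrami norm at most $2\eta_0$. It conjugates $\Gamma_\Sigma$ to the stabilizer $\Gamma_s$ of $\Omega_s$. Normalize $\Phi$ to fix $1,i,-1$. It is then uniformly close to the identity when $\eta_0$ is small.

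\subsection*{The limit set is not a single curve}

The limit set $\Lambda$ of $\Gamma$ contains the curve $\Phi(\partial\D)$. Suppose that the two are equal. Then $\Omega$ has two components, and $\Gamma_s$ has index one or two in $\Gamma$.

If the index is two, $s$ is the only boundary of its bulk component. This is impossible, since the worldlines leaving $s$ must end on a bra.

If the index is one, there is one other boundary, $\Phi(\D^*)/\Gamma$. It has $n$ cone points, so it does not belong to $X'$. It receives the worldlines from $s$, so it is a bra sphere $\overline\Sigma$. Since $\D^*/\Gamma_\Sigma$ is also $\overline\Sigma$, the map $\Phi$ induces a self-map of $\overline\Sigma$ with Beltrami norm at most $2\eta_0$. For small $\eta_0$, (A3) makes this map isotopic to a conformal automorphism, and thus to the identity. By (A1) the bulk component is a wormhole, which we have excluded.

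\subsection*{A ball in the convex core}

It follows that $\Lambda$ contains a point $\xi\in\Phi(\D^*)$. The group $\Gamma_\Sigma$ acts cocompactly on $\D^*$, and $\Phi$ is close to the identity. After applying an element of $\Gamma_s$, we can therefore take $\xi$ in a fixed compact subset of $\D^*$.

The ideal tetrahedron with vertices $1,i,-1,\xi$ lies in the convex hull of $\Lambda$. These tetrahedra form a compact family of non-degenerate tetrahedra. Each of them thus contains a ball $B_s$ of a fixed radius $r_0$, whose center $o_s$ lies in a fixed compact subset of $\Hs$. Since $\Omega_s$ contains the disk $|z|<\frac12$, it fills at least a fixed fraction $a_0$ of the visual sphere at $o_s$.

Moreover, at most a fixed number $n_0$ of elements $\gamma\in\Gamma_s$ satisfy $\gamma B_s\cap B_s\neq\emptyset$. To see this, note that such elements lie in a fixed compact subset of $\text{PSL}(2,\mathbf C)$, so they distort spherical distances by a bounded factor. They preserve $\Phi(\partial\D)$, so the distance from $\gamma\Phi(0)$ to $\Phi(\partial\D)$ is at least a constant $d_0>0$. Decrease $\eta_0$ until $\Phi$ is within $d_0/4$ of the identity. The element $\Phi^{-1}\gamma\Phi\in\Gamma_\Sigma$ then sends $0$ to a point at distance at least $d_0/2$ from $\partial\D$. Only finitely many elements of the fixed group $\Gamma_\Sigma$ do so.

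\subsection*{Counting overlaps}

Choose one such ball for each of the $b_-$ spheres. The properties just listed do not depend on the normalization of $\Phi$. For a given bulk component and a point $x\in\Hs$, count the pairs $(s,\gamma)$ with $\gamma\in\Gamma$ and $x\in\gamma B_s$.

For each pair, $\gamma\Omega_s$ fills at least a fraction $a_0e^{-2r_0}$ of the visual sphere at $x$. Different pairs $(s,\gamma\Gamma_s)$ give disjoint components of $\Omega$, so at most $e^{2r_0}/a_0$ cosets occur. Each coset contributes at most $n_0$ elements. Integrating the count over a fundamental domain of the convex hull, and summing over bulk components, gives
\be
b_-\,\text{Vol}(B_s)\leq\frac{n_0\,e^{2r_0}}{a_0}\,V_C(\tilde N)\;,
\ee
which is \eqref{eq:bminus}.

\subsection{Combining the bounds}

Fix $\eta\leq\eta_0$ small enough that \eqref{eq:bplus} holds and $C_2\eta\leq v_0/2$. Inserting \eqref{eq:nehari} and \eqref{eq:bminus} into \eqref{eq:U},
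\be
U\geq\frac{v_0}2\,b_--\frac32\,C_2\,b_+\;.
\ee
Eq.~\eqref{eq:bplus} says that $b_+\leq CU$, and the last inequality then gives $b_-\leq CU$. Thus $U\geq\delta_0b_0$ for a constant $\delta_0>0$. Together with \eqref{eq:AtoVR}, this proves \eqref{eq:gap}.

\section{Cosmology as the dominant saddle}
\label{sec:5}

\subsection{Comparison of actions}
\label{sec:5.1}

Let $M$ be any saddle for a replica boundary with all $\beta_j\geq\beta_*\geq\beta_0$. Cut all of its empty tubes. We call a piece \emph{contracted} if it then lies on a wormhole component, and we define $b=b(M)$ as the number of uncontracted pieces. The wormholes pair the contracted kets with the contracted bras, so $b$ is even. Extend this pairing in any way to $\sigma\in\text{Sym}(J)$. If $b=0$, then $M$ and $M_\sigma$ have the same topology relative to the boundary, and $M=M_\sigma$ by (A1).

Suppose that $b>0$. Cutting every tube would produce an error proportional to $J$, so we return to $M$ and cut fewer of them. Let $T$ be the set of tubes with at least one end on an uncontracted piece. It has at most $pb$ elements. It contains all $h$ excited tubes, both of whose ends are uncontracted.

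Cutting the empty tubes of $T$ splits $M$ into two parts. One part, $P$, consists of the wormholes, joined by the solid tubes outside $T$. The other part, $N$, carries the uncontracted pieces. It has no wormhole component, and its tubes are the $h$ excited ones.

In $M_\sigma$ every tube is empty. Cutting all of $T$ there produces $b/2$ isolated wormholes, which have $\A=0$. The remainder has the same boundary and the same topology as $P$, so it equals $P$ by (A1). Applying \eqref{eq:cut} to both saddles, the contribution of $P$ cancels:
\be\label{eq:diff}
W(M,g)-W(M_\sigma,g)\geq\A(N)-C\,b\,e^{-\beta_*/2}\;.
\ee

Now shorten the tubes of $N$ to length $\beta_0$. By \eqref{eq:excited} and \eqref{eq:A}, $\partial\A/\partial\beta_e\geq\pi/4$ throughout this process. At the endpoint we can use \eqref{eq:gap}, so
\be
\A(N)\geq\delta_0\,b_0+\Big[\frac\pi4(\beta_*-\beta_0)-C\Big]h\;,
\ee
where $b_0$ is the number of boundary spheres of $N$. Every uncontracted piece is either a sphere or adjacent to an excited tube, which gives $b\leq b_0+2h$.

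Choose $\beta_*$ so large that the square bracket exceeds $2\delta_0$ and that $Ce^{-\beta_*/2}\leq\delta_0/2$ in \eqref{eq:diff}. This choice does not involve $J$, the $\pi_j$ or $M$. Then $\A(N)\geq\delta_0b$, and we conclude that
\be
I[M]-I[M_\sigma]\geq\frac{c\,\delta_0}{12\pi}\,b(M)\;.
\ee
This is \eqref{eq:main2} with $\delta=\delta_0/12\pi$, and it completes the proof of both main results.

\subsection{Gaussian statistics}

The path integral of probe fields on $M_0$, cut along its $p$ planes, defines an unnormalized density matrix $\hat\rho$ on the AdS regions. Since $M_\sigma$ is glued from $J$ copies of this geometry, the saddles of least action contribute
\be\label{eq:wick}
e^{-JI[M_0]}\sum_{\sigma\in\text{Sym}(J)}\Tr\Big[\hat\rho^{\otimes J}\bigotimes_{j=1}^p\mathcal U_j(\sigma^{-1}\pi_j)\Big]\;,
\ee
where $\mathcal U_j$ permutes the replicas of the $j$-th region. By Wick's theorem, these are the moments of a centered complex Gaussian vector with covariance $e^{-I[M_0]}\hat\rho$. Boundaries with unequal numbers of kets and bras have no saddles, in agreement with the same statistics.

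For $p=2$ and factorized $\hat\rho$, eq.~\eqref{eq:wick} reduces to the sum over permutations that ref.~\cite{AS2} continues to the island formula. We have not revisited that continuation. What we have shown is that, at one fixed temperature and for every integer $J$, no other saddle contributes at the same exponential order. Neutral probe insertions, which can be used to increase the bulk entanglement, do not change this conclusion as long as their number stays fixed as $c\to\infty$.

\subsection{Is the gauge field necessary?}

Conservation of particle number already forbids contractions within a ket, so one may ask whether it is enough. It is not. Keep the orientation of the worldlines but drop \eqref{eq:gauss}. Take $n=10$, and let $\Sigma$ consist of two clusters of five points, separated by a flat neck of length $\lambda$.

For the boundary $\Sigma\sqcup\overline\Sigma$ there is now a competitor to \eqref{eq:fuchsian}. It consists of one five-particle wormhole for each cluster, with solid tubes filling the two necks. The necks are empty in the competitor and excited in \eqref{eq:fuchsian}. The estimates of Sec.~\ref{sec:3} did not use the Gauss law, so \eqref{eq:empty} and \eqref{eq:excited} give
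\be
W_{\text{one universe}}-W_{\text{two universes}}\geq\frac\pi2\,\lambda-O(1)\;,
\ee
with an error independent of $\lambda$. Fix $\lambda$ so that the right-hand side is positive. By \eqref{eq:cut}, the sign is unchanged when the $p$ tubes are attached, for all sufficiently large $\beta_j$. Thus $M_0$ is subdominant at low temperature. The competitor contains closed universes of charge $5$, which is exactly what \eqref{eq:gauss} excludes.

\section{Discussion}
\label{sec:6}

We have given a family of path integral states in which a closed cosmology is the unique saddle of least action, and in which the dominant replica saddles are exactly the Wick contractions. The area of the universe grows linearly with $n$. The insertions can lie on a ring or be spread over the sphere, and one or two CFTs are enough.

It is useful to see how this fits with the negative results. The self-contracted solutions anticipated in ref.~\cite{BdB} do not exist here, although the $\Zn$ symmetry allows $\langle\Op(x_1)\cdots\Op(x_n)\rangle$ to be nonzero. Their expectation may well be correct for generic states, but it cannot hold in every bulk theory. The test of ref.~\cite{VV} slices the geometry along the wormhole, reads the path integral as the norm of a two-sided state, and requires that state to have entanglement of order $c$. In our model the two halves of such a slicing are not adjoints of each other. Reflection turns $\Op$ into $\Op^\dagger$, whereas both halves of the ket contain $\Op$. The sliced path integral is a transition amplitude between different states, and the test does not apply in that form.

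Dominance does not settle how the closed universe should be interpreted in a single CFT. The moments \eqref{eq:wick} describe a wavefunction with fluctuations of relative order one, as emphasized in refs.~\cite{Gesteau,KW}. In this model, the puzzle of ref.~\cite{AR} cannot be removed by finding a real, oriented saddle of lower action.

Several questions remain open. We have compared saddles one at a time, and have not controlled their infinite sum, complex saddles or off-shell contributions. We have not identified a CFT with the required spectrum; in particular, a light charged field could screen the Gauss law at no classical cost. The constants $\beta_*$ and $\delta$ come from compactness arguments, so we do not know how they scale with the size of the universe. Finally, the angles $2\pi/k$ allowed us to use Kleinian groups. Reaching the dust shell of ref.~\cite{AS2}, whose individual deficit angles are small, would require analogous estimates for general cone manifolds, and higher dimensions would require different methods.

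\appendix

\section{Results from hyperbolic geometry}
\label{app:A}

Pointwise norms of quadratic differentials are taken in the metric $\varrho|\dd w|^2$ of curvature $-1$, so that $\|\phi\|_\infty=\sup|\phi|/\varrho$.

\begin{itemize}
\item[(A1)] \emph{Deformation and rigidity} \cite{AB,Marden,Kapovich}. Any conformal structure on the boundary of a convex cocompact orbifold is realized by a convex cocompact metric on the same orbifold. It is obtained by solving the Beltrami equation on $\Ch$, whose normalized solution depends holomorphically on the Beltrami coefficient. An equivariant quasiconformal map of $\Ch$ extends to an equivariant homeomorphism of $\Hs\cup\Ch$, also when the group contains reflections. If a homeomorphism between two compactified orbifolds of this kind is conformal on the boundary, then that boundary map is induced by an isometry.

\item[(A2)] \emph{Univalent functions} \cite{Lehto}. If $f$ is holomorphic and injective on $\D$, its image contains the disk of radius $|f'(0)|/4$ around $f(0)$ (Koebe). If $f$ is meromorphic and injective on $\D$, then $|\{f,w\}(0)|\leq6$, and so $\|\{f,w\}\dd w^2\|_\infty\leq\frac32$ (Kraus-Nehari). If this norm is some $\eta<\frac12$, then $f$ has a quasiconformal extension to $\Ch$ with Beltrami norm at most $2\eta$. The extension is equivariant under any Fuchsian group preserving the Schwarzian (Ahlfors-Weill).

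\item[(A3)] \emph{Teichm\"uller space} \cite{FM}. The Teichm\"uller metric is complete, and the mapping class group acts properly discontinuously. Consequently, a self-map of a fixed orbifold $\Sigma$ with sufficiently small Beltrami norm is isotopic to a conformal automorphism.

\item[(A4)] \emph{Loop theorem} \cite{MY,BMP}. Let $s$ be a boundary component of a compact, orientable 3-orbifold that is covered by a manifold. If the fundamental group of $s$ does not inject, there is a properly embedded disk with at most one cone point whose boundary lies in $s$ and bounds no such disk in $s$.

\item[(A5)] \emph{Convex core} \cite[Secs.~2 and 3]{BBB}. Let $L_S$ be the length of the bending lamination of the convex core facing the boundary component $S$. Then\footnote{The first inequality does not require incompressibility. Thurston's projective metric has $W=V_C-\frac14\sum L_S$, and area $2\pi|\chi(S)|+L_S$ on $S$. Rescaling it to area $2\pi|\chi(S)|$ lowers $W$ by $\frac\pi2|\chi(S)|\log\big(1+\frac{L_S}{2\pi|\chi(S)|}\big)\leq\frac14L_S$. The hyperbolic metric maximizes $W$ among conformal metrics of that area.}
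\be
V_R\geq V_C-\frac12\sum_SL_S\;,\qquad L_S\leq4\pi|\chi(S)|\,\|\phi_S\|_\infty\;.
\ee
Moreover, for a sequence of fixed topology with $\|\phi_S\|_\infty\leq\frac32$ and $\|\phi_S\|_2\to0$, one has $L_S\to0$ \cite[Sec.~2.7]{BBB}.
\end{itemize}

Eq.~\eqref{eq:var} and (A5) are stated in the literature for manifolds. They extend to our orbifolds by Selberg's lemma, which provides a finite manifold cover. The quantities $W$, $V_C$, $L_S$, $\chi$ and $\|\phi\|_2^2$, summed over preimages, are multiplied by the degree of the cover, while $\|\phi\|_\infty$ is unchanged. The degree therefore cancels from the identities and inequalities. The last statement of (A5) is used only along the deformation of a single orbifold, for which the cover can be kept fixed.

\end{document}
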